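\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\E}{\operatorname{\bf E}}
\renewcommand{\Pr}{\operatorname{\bf Pr}}
\newcommand{\Var}{\operatorname{\bf Var}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\whp}{{\bf whp}}
\newcommand{\qs}{{\bf qs}}
\newcommand{\SAP}{{\bf SAP}}
\newcommand{\tO}{\tilde O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}

\begin{document}
\title{Augmenting paths and absorbers for random multi-dimensional assignment problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $d$-dimensional assignment problem with independent exponential costs, and obtain:
(i) for $d=3$, a linear-time algorithm whose solution costs at most $(1+o(1))n^{-1}\log^2n$, which is within a factor $O(\log^2n)$ of the optimum;
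(ii) for each fixed $d\ge4$, a nearly linear-time algorithm whose solution costs at most $n^{-(d-1)/2}(\log n)^{O(1)}$.
\end{abstract}

\section{Introduction}
The classical assignment problem asks for $n$ entries of an $n\times n$ cost matrix, no two in the same row or column, with the least possible sum. It has polynomial-time algorithms, and its random version is very well understood. If the costs are independent $\Exp(1)$ variables, where $\Exp(\lambda)$ is the exponential distribution of rate $\lambda$, then the expected optimum tends to $\zeta(2)$, as Aldous \cite{Aldous} showed. Its exact value $\sum_{i\le n}i^{-2}$ was predicted by Parisi \cite{Parisi} and established in \cite{LW,NPS}.

For the $d$-dimensional problem, take disjoint sets $V_1,\dots,V_d$ of size $n$. We call them \emph{parts} and their elements \emph{vertices}. A \emph{tuple} consists of one vertex from each part, and the costs $C_e$ of the tuples are independent $\Exp(1)$ variables. A \emph{partial assignment} is a set $T$ of disjoint tuples, and it is an \emph{assignment} if $|T|=n$. We seek an assignment for which $C(T)=\sum_{e\in T}C_e$ is small. This problem is called Planar in \cite{FS10} and Axial in \cite{FS15} and later work. In the worst case it is NP-hard already for $d=3$ \cite{Karp}.

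The order of the optimum is known. Frieze and Sorkin \cite{FS10} observed that it is $\Omega(n^{2-d})$ \whp,\footnote{We write \whp\ for ``with probability $1-o(1)$'' and \qs\ for ``with probability $1-O(n^{-c})$ for every constant $c$''. Logarithms are natural unless a base is shown. Our algorithms are randomised, and operations on real numbers, including sampling an exponential, take unit time.} and deduced an upper bound $O(n^{2-d}\log n)$ from \cite{JKV}. Frankston, Kahn, Narayanan and Park \cite{FKNP} removed the logarithm. Neither upper bound comes with an efficient algorithm.

The main theorem of \cite{FS10} gives an algorithm for $d=3$. For $1\le k\le\gamma\log_2\log n$, with $\gamma<1/2$ fixed, it runs in time $O(n^{2^{k+2}})$ and \whp\ achieves cost $O(2^kn^{-1+\theta_k}\log n)$, where $\theta_k=1/(2^{k+1}-1)$. The journal version \cite{FS15} reduces the time to $O(n^3)$, with $2^{4k}$ in place of $2^k$ in the cost. For every permitted $k$ we have $n^{\theta_k}\ge\exp(\frac12(\log n)^{1-\gamma})$, so the guaranteed approximation ratio is $n^{o(1)}$ but exceeds $\exp(\frac12\sqrt{\log n})$. Frieze, Pegden and Tkocz \cite{FPT} record this as the best result available, and we know of no later improvement. Our main result makes the ratio polylogarithmic, using a Shortest Augmenting Path algorithm \SAP.

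\begin{theorem}\label{th1}
Let $d=3$.
\begin{description}
\item[(a)] Algorithm \SAP\ has expected running time $O(n^3)$.
\item[(b)] It outputs an assignment $T$ with
$$\E C(T)\le\frac{\log^2n+O(\log n)}{n},\qquad\text{and}\qquad C(T)\le(1+o(1))\frac{\log^2n}{n}\quad\whp.$$
\end{description}
\end{theorem}

The algorithm of \cite{FS10,FS15} augments along binary trees, whose leaves use up unassigned vertices. We augment along paths on which each step uses one unassigned second coordinate and frees another. Their supply therefore never runs out, and one procedure serves from the first augmentation to the last.

For $d\ge4$, it is noted in \cite{FS15} that the tree algorithm still has expected cost $\Omega(1/n)$. We beat this by a power of $n$.

\begin{theorem}\label{th2}
For each fixed $d\ge4$ there are a constant $c_d$ and an algorithm with expected running time $O(n^d\log^{c_d}n)$ that outputs an assignment $T$ with
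$$C(T)\le n^{-(d-1)/2}\log^{c_d}n\quad\whp.$$
\end{theorem}

Several ingredients come from earlier work. Refreshing exponential costs between augmentations is due to Coppersmith and Sorkin \cite{CS} and is used in \cite{FS10}; here we charge for it row by row. The analysis of Dijkstra's algorithm with exponential weights is standard, see Janson \cite{Janson}. Theorem~\ref{th2} uses the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}, a hypergraph form of Krivelevich's diamond trees \cite{Kriv}, and a bipartite template in the manner of Montgomery \cite{Mont}. Absorbers in random hypergraphs of density $n^{-d/2+\varepsilon}$ appear in Ferber and Kwan \cite{FK}.

Neither theorem reaches the order of the optimum, so two questions remain.
\begin{description}
\item[Q1] For $d=3$, can cost $O(1/n)$ be achieved in polynomial time?
\item[Q2] For $d\ge4$, can a polynomial-time algorithm improve the exponent $(d-1)/2$?
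\end{description}

\subsection{Structure of the paper}
Section~\ref{three} describes \SAP\ and proves Theorem~\ref{th1}. Section~\ref{general} proves Theorem~\ref{th2}. There we set aside an absorbing structure (Section~\ref{prep}), run \SAP\ until about $n^{1/2}$ vertices remain (Section~\ref{main}), and absorb those vertices (Section~\ref{final}).

\section{Three-Dimensional Version}\label{three}
Since \SAP\ is needed again in Section~\ref{general}, we describe it for any fixed $d\ge3$ and parts of size $N$. Theorem~\ref{th1} concerns $d=3$, $N=n$. We call the vertices of $V_1=[N]$ \emph{rows} and those of $V_d$ \emph{columns}. A tuple is written $(i,f,b)$, with $i$ a row, $b$ a column and $f\in V_2\times\dots\times V_{d-1}$.

\subsection{The algorithm}
The algorithm keeps a partial assignment $T$, a working array $D$, and an \emph{offset} $h(i)$ for each row. Initially $T=\emptyset$, $D=C$ and $h=0$. There are rounds $x=N,N-1,\dots,1$, in that order. At the start of round $x$, $T$ covers exactly the rows $1,\dots,N-x$. Put $q=x^{d-2}$.

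\medskip\noindent{\bf Round $x$}
\begin{enumerate}
\item Activate the \emph{root} row $\rho=N-x+1$ at time $t_\rho=0$, with $T_\rho=T$. No column has yet been \emph{reached}.
\item Whenever a row $i$ is activated, at time $t_i$ and with partial assignment $T_i$, start some clocks. There is one clock $(i,f,b)$ for each of the $q$ choices of $f$ disjoint from $T_i$ and each unreached column $b$. It is due to ring at time $t_i+D_{i,f,b}$.
\item When a clock $(i,f,b)$ rings, declare $b$ reached and stop all clocks in column $b$.
\begin{itemize}
\item If $b$ lies in a tuple $e\in T$, activate the row $i'$ of $e$, with $T_{i'}=T_i+(i,f,b)-e$. Call $i$ the \emph{parent} of $i'$.
\item Otherwise stop all clocks, replace $T$ by $T_i+(i,f,b)$, let $\tau_x$ be the current time, and go to Step 4.
\end{itemize}
\item Replace each entry of $D$ whose clock rang by a new independent $\Exp(1)$ variable. From every other entry, subtract the time for which its clock ran (zero if it had none). Put $g_x(i)=\tau_x-t_i$ for activated rows and $g_x(i)=0$ for the others, and add $g_x(i)$ to $h(i)$.
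\end{enumerate}

By induction during the search, each $T_i$ is a partial assignment that covers the rows $[\rho]\setminus\{i\}$, covers the same columns as $T$, and contains every tuple of $T$ whose column is unreached. Thus Step 3 is legitimate, and there are always exactly $q$ choices of $f$ in Step 2. No row is activated twice in a round.

Let $\cH_x$ record which clocks rang, and when, in the rounds before round $x$. It determines $T$ and the offsets $h_x$ at the start of round $x$. Note that $h_x$ vanishes outside $[N-x]$.

\begin{lemma}\label{fresh}
At the start of round $x$ we have $C_{i,f,b}\le D_{i,f,b}+h_x(i)$ for every tuple. Conditional on $\cH_x$, the entries of $D$ are independent $\Exp(1)$ variables.
\end{lemma}
\begin{proof}
Both claims hold initially. A clock in row $i$ runs for time at most $g_x(i)$, so Step 4 lowers an entry in that row by at most $g_x(i)$. This preserves the inequality. Given the record of a round, the entries whose clocks did not ring are conditioned only to exceed the times for which those clocks ran. By memorylessness, their excesses are independent $\Exp(1)$ variables. All other entries are replaced.
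\end{proof}

The tuples added to $T$ in round $x$ are those on the path of parents from the last column back to the root. Their $D$-values sum to $\tau_x$. Let $P_x$ be the set of non-root rows on this path. Since $h_x(\rho)=0$, the round increases $C(T)$ by at most
\begin{equation}\label{inc}
\tau_x+\Phi_x,\qquad\text{where }\Phi_x=\sum_{i\in P_x}h_x(i).
\end{equation}

\subsection{Analysis of one round}
Let $K$ be the number of rows activated in round $x$, and put $\ell_x=|P_x|$ and $A_x=\sum_ig_x(i)$.

Condition on $\cH_x$. While $k$ rows are active, $N-k+1$ columns are unreached, and each pair of an active row and an unreached column has exactly $q$ running clocks. So the wait for the next ring is $\Exp(kq(N-k+1))$, its row is uniform among the active rows, and its column is uniform among the unreached columns. These three are independent of each other and of the past.

We may therefore generate the search from three independent ingredients: a uniformly random ordering of the columns, uniform choices of parents, and independent $\Exp(1)$ variables $E_1,E_2,\dots$. Then $K$ is the position of the first of the $x$ columns not covered by $T$, and
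\begin{equation}\label{rep}
\tau_x=\sum_{k=1}^K\frac{E_k}{kq(N-k+1)},\qquad A_x=\sum_{k=1}^K\frac{E_k}{q(N-k+1)}.
\end{equation}
The \emph{shape} of the round consists of $K$, the $E_k$, and the parent relation on rows numbered in order of activation. It determines $\tau_x,A_x$ and $\ell_x$. The description above gives the following.

\begin{observation}\label{unif}
The shape of round $x$ is independent of $\cH_x$, and shapes of different rounds are independent. Given $\cH_x$ and the shape, the non-root activated rows form a uniformly random sequence of $K-1$ distinct elements of $[N-x]$.
\end{observation}

\begin{lemma}\label{round}
\begin{description}
\item[(a)] $A_x$ has distribution $\Exp(qx)$.
\item[(b)] $\E\tau_x\le(2+\log(N/x))/(qN)$ and $\E\tau_x^2=O((qN)^{-2}\log^2N)$.
\item[(c)] $\E K\le N/x$, $\E\ell_x\le\log(N/x)$ and $\E\ell_x^2\le\log^2N+\log N$.
\end{description}
\end{lemma}
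\begin{proof}
(a) Give the columns independent $\Exp(q)$ labels. Their order is uniform and independent of the gaps between successive labels, and the gaps are distributed as the variables $E_k/(q(N-k+1))$. By \eqref{rep}, $A_x$ is distributed as the least label of the $x$ uncovered columns.

(b) Let $p_k=\Pr(K=k)$. Then
$$p_k=\Pr(K\ge k)\frac{x}{N-k+1}=\binom{N-k}{x-1}\Big/\binom Nx\le\frac xN .$$
Splitting the sum at $k=N/x$, we obtain
$$\E\tau_x=\frac1{qx}\sum_k\frac{p_k}k\le\frac1{qx}\Bigl(\frac xN\sum_{k\le N/x}\frac1k+\frac xN\Bigr)\le\frac{2+\log(N/x)}{qN}.$$
For the second moment, extend the first sum in \eqref{rep} to all $k\le N$. The result is a sum of independent exponentials with mean $O((qN)^{-1}\log N)$, and its second moment is at most twice its squared mean.

(c) We have $\E K=(N+1)/(x+1)\le N/x$. Condition on $K$ and follow the path backwards. Whichever rows numbered above $k$ it visits, the first row it visits with number at most $k$ is uniform on $[k]$. Hence rows $k=2,\dots,K$ lie on the path independently, with probabilities $1/k$. So $\E(\ell_x\mid K)\le\log K$ and $\E(\ell_x^2\mid K)\le\log^2K+\log K$. Now use Jensen's inequality and $K\le N$.
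\end{proof}

\subsection{Expected cost and running time}
Put $\lambda_x=\E\ell_x$ and $S_x=\sum_ih_x(i)=\sum_{x'>x}A_{x'}$. By Lemma~\ref{round}(a),
\begin{equation}\label{ES}
\E S_x=\sum_{x'=x+1}^N(x')^{1-d}\le x^{3-d}\Bigl(\frac1x-\frac1N\Bigr)=\frac{N-x}{qN}.
\end{equation}
We have $\Phi_N=0$. For $x<N$, Observation~\ref{unif} gives
\begin{equation}\label{EPhi}
\E(\Phi_x\mid\cH_x)=\frac{\lambda_xS_x}{N-x}.
\end{equation}
Combining these with Lemma~\ref{round},
\begin{equation}\label{cost}
\E(\tau_x+\Phi_x)\le\frac{2+2\log(N/x)}{Nx^{d-2}}.
\end{equation}
For $d=3$ and $N=n$, the right-hand sides sum to $(\log^2n+O(\log n))/n$. This is the bound on the expectation in Theorem~\ref{th1}(b).

To implement a round, keep the earliest due clock of each unreached column. For each active row keep its parent, the clock that activated it, and the vertices missed by $T_i$. Each active row then takes time $O(qN)$, including its share of Step 4. Since $\E K\le N/x$, the expected total time is $O(\sum_xx^{d-3}N^2)=O(N^d)$. This proves Theorem~\ref{th1}(a).

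\subsection{Concentration}
Let $d=3$ and $N=n$, so that $q=x$. By \eqref{inc}, $C(T)\le W=\sum_x(\tau_x+\Phi_x)$. We show that $\Var W=O(n^{-2}\log^3n)$. Write $W=W_1+W_2+W_3$, where
$$W_1=\sum_x\tau_x,\qquad W_2=\sum_{x<n}\E(\Phi_x\mid\cH_x),\qquad W_3=\sum_{x<n}\bigl(\Phi_x-\E(\Phi_x\mid\cH_x)\bigr).$$
The $\tau_x$ are independent, so $\Var W_1=O(n^{-2}\log^2n)$ by Lemma~\ref{round}(b).

By \eqref{EPhi}, $W_2=\sum_xa_xA_x$ with $a_x=\sum_{x'<x}\lambda_{x'}/(n-x')$. The inequality $\log(1/u)\le(1-u)(1+\log(1/u))$ for $0<u<1$ gives $a_x\le x(1+\log n)/n$. The $A_x$ are independent with variances $x^{-4}$, so $\Var W_2=O(n^{-2}\log^2n)$.

For $W_3$, put $Q_x=\sum_ih_x(i)^2$. Since $g_x(i)\le\tau_x$,
$$Q_{x-1}-Q_x\le2\sum_ih_x(i)g_x(i)+\tau_xA_x .$$
The root contributes nothing to the sum. By Observation~\ref{unif} and \eqref{ES}, the sum has mean at most $\E S_x\cdot\E A_x/(n-x)\le1/(nx^3)$; it is zero if $x=n$. By Cauchy--Schwarz and Lemma~\ref{round}, $\E(\tau_xA_x)=O(\log n/(nx^3))$. As $Q_n=0$,
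$$\E Q_x=O\Bigl(\frac{\log n}n\sum_{x'=x+1}^n(x')^{-3}\Bigr)=O\Bigl(\frac{(n-x)\log n}{n^2x^2}\Bigr).$$
Now $\Phi_x^2\le\ell_x\sum_{i\in P_x}h_x(i)^2$, so Observation~\ref{unif} yields
$$\E\Phi_x^2\le\frac{\E\ell_x^2\cdot\E Q_x}{n-x}=O\Bigl(\frac{\log^3n}{n^2x^2}\Bigr).$$
The terms of $W_3$ are martingale differences, and therefore $\Var W_3=O(n^{-2}\log^3n)$.

Chebyshev's inequality now gives $W\le\E W+n^{-1}\log^{7/4}n$ \whp, which finishes the proof of Theorem~\ref{th1}.

\section{General $d$-Dimensional Version}\label{general}
Fix $d\ge4$. The notation $\tO(\cdot)$ hides powers of $\log n$ depending only on $d$. A tuple is \emph{cheap} if its cost is $\tO(n^{-d/2})$. The bound \eqref{cost} is now dominated by the last rounds, so we stop \SAP\ early and finish with $\tO(n^{1/2})$ cheap tuples.

\subsection{Preliminaries}
We will use $M=O(\log n)$ independent cost arrays. To obtain them, choose for each tuple $e$ a uniform index $i\in[M]$. Set $C^i_e=C_e/M$, and set each other $C^{i'}_e$ to $C_e/M$ plus an independent $\Exp(1)$ variable. All the $C^i_e$ are then independent $\Exp(1)$ variables, and $C_e\le MC^i_e$ for every $i$. As the factor $M$ is harmless, we measure the cost of a tuple in the array from which it was chosen. A \emph{new} array is one that has not yet been read.

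Vertices become \emph{used} as they are placed in the structures below. Throughout the Preparatory Phase at most $n/10+o(n)$ vertices of each part are used. If a step fails, the algorithm outputs an arbitrary assignment.

\begin{observation}\label{greedy}
The least of $s$ independent $\Exp(1)$ variables is \qs\ at most $s^{-1}\log^2n$. Its position is uniform and independent of its value.
\end{observation}

In a \emph{greedy choice} we fix an unused vertex, called the pivot, take the cheapest of some family of tuples of unused vertices containing it, and declare that tuple's vertices used. Successive greedy choices never read the same entry twice, because earlier pivots are used. So Observation~\ref{greedy} applies to each of them.

Our parameters are as follows. Let
$$r=\lfloor n^{1/2}/\log^2n\rfloor,\qquad r_l=\min\{2^{2^l-1}r,\lceil n^{3/4}\rceil\},$$
and let $k$ be the first $l$ with $r_l=\lceil n^{3/4}\rceil$. Then $r_0=r$, $r_{l+1}\le2r_l^2/r$, and $k\le\log_2\log_2n$ for large $n$. Put
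$$m=2(d-1)^{2k+1},\qquad t=\lceil2\log_2n\rceil,\qquad z=\Bigl\lfloor\frac r{2dtm^2}\Bigr\rfloor,\qquad y=(d-1)^{2k+1}z.$$
Thus $m=\tO(1)$, $1/z=\tO(n^{-1/2})$ and $y\le r/2$.

\subsection{Preparatory Phase}\label{prep}
We build two structures. A system of \emph{ports} lets us cover an arbitrary leftover vertex at the price of using a few vertices of a small set $R_0$. An \emph{absorber} then makes up for the loss of those vertices.

\subsubsection{Ports}
For $0\le l\le k$ and each $j$, we choose a set $R_l^j\subseteq V_j$ of $r_l$ \emph{ports of level $l$}. The sets $R_0^j$ are arbitrary, and are declared used. Given level $l<k$, put $s=r_{l+1}$ and use two new arrays, one for each of the following steps.
\begin{enumerate}
\item For each $j$ and each unused $v\in V_j$, let $e(v)$ be the cheapest tuple consisting of $v$ and $d-1$ ports of level $l$. Let $U^j$ consist of the $ds$ vertices $v\in V_j$ for which $e(v)$ costs least.
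\item For each $j$, make $s$ greedy choices of a tuple with one vertex in $V_j\setminus U^j$ and one in each $U^{j'}$, $j'\ne j$. The pivot is taken in one of these $U^{j'}$. The chosen tuples are \emph{default tuples}, and their vertices in $V_j$ form $R_{l+1}^j$.
\end{enumerate}
Each non-port vertex $v$ of a default tuple keeps the tuple $e(v)$ found at this level. Altogether $\tO(n^{3/4})$ vertices are used.

\begin{lemma}\label{ports}
The following hold \qs. All the kept tuples $e(v)$ are cheap, and the default tuples have total cost $\tO(n^{-(d-1)/2})$.
\end{lemma}
\begin{proof}
In Step 1, put $w=8ds/(nr_l^{d-1})$. Each of at least $n/2$ unused vertices $v\in V_j$ has $e(v)$ of cost at most $w$ independently, with probability $1-e^{-8ds/n}\ge4ds/n$. By the Chernoff bound, \qs\ at least $ds$ of them do. Moreover
$$w\le\frac{16d}{nr\,r_l^{d-3}}\le\frac{16d}{nr^{d-2}}=\tO(n^{-d/2}).$$
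Step 2 takes only $(d-1)s$ vertices from each $U^{j'}$, so each greedy choice is among at least $ns^{d-2}/2$ tuples. The $ds$ default tuples of this level thus \qs\ cost $\tO(1/(ns^{d-3}))$ in total. This is $\tO(n^{-(d-1)/2})$ because $s\ge r$, and there are only $k$ levels.
\end{proof}

Only the costs of the tuples $e(v)$ have influenced the construction. By Observation~\ref{greedy}, the ports in these tuples are independent and uniform in their respective sets $R_l^j$. We leave them unexposed until the Final Phase.

To \emph{release} a port of level $l+1$, delete its default tuple, add $e(v)$ for each of the other $d-1$ vertices $v$ of that tuple, and release the $(d-1)^2$ ports of level $l$ in the added tuples. Releasing a port of level $0$ requires no action.

\subsubsection{Diamond trees}
A \emph{diamond} in part $j$ consists of distinct $u,u'\in V_j$ and a \emph{label} $f$, which is a set of one vertex from each other part. It is cheap if both tuples $f+u$ and $f+u'$ are cheap. A \emph{diamond tree} in part $j$ is a tree whose nodes lie in $V_j$ and whose edges are diamonds with pairwise disjoint labels. Its vertices are its nodes and the vertices of its labels.

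\begin{observation}\label{tree}
After deleting any one node from a diamond tree, the remaining vertices can be partitioned into tuples of its diamonds. Indeed, root the tree at the deleted node, and join each other node to the label of the edge leading to its parent.
\end{observation}

\begin{lemma}\label{connect}
Suppose that $o(n)$ vertices are used. Suppose that at most $n^{1/2}$ of them, called terminals, are partitioned into nonempty groups, each lying in one part. Using $O(\log n)$ new arrays and time $\tO(n^d)$, we can \qs\ find disjoint diamond trees, one for each group, with the following properties. The tree of a group has that group's terminals among its nodes, and its other vertices were previously unused. All diamonds are cheap, and there are $O(n^{1/2}\log n)$ of them in total.
\end{lemma}
\begin{proof}
A \emph{request} in part $j$ is a pair of disjoint sets $S,S'\subseteq V_j$ with $|S||S'|\ge n/400$. It asks for a cheap diamond joining $S$ to $S'$ whose label consists of unused vertices. A \emph{batch} is a sequence of requests in one part whose sets $S$ are pairwise disjoint; a request may depend on the answers to earlier ones. We first show that a batch can \qs\ be answered, provided that each part always has at least $n/2$ unused vertices.

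Take two new arrays $C',C''$ and put $w=n^{-d/2}\log n$. At the start of the batch no label is \emph{marked}. Given a request, let $\cF$ be the set of unmarked labels consisting of unused vertices. Mark each $f\in\cF$ for which $C'_{f+u}\le w$ for some $u\in S$. Then look for a newly marked $f$ and a vertex $u'\in S'$ with $C''_{f+u'}\le w$.

No entry of $C'$ is read twice, as the sets $S$ are disjoint. No entry of $C''$ is read twice, as no label is marked twice. While $|\cF|\ge(n/3)^{d-1}$, the number of newly marked labels is binomial with mean $\Theta(w|S|n^{d-1})=\Omega(n^{1/2})$, and so it is \qs\ within a factor $2$ of its mean. The whole batch then marks $O(wn^d)=o(n^{d-1})$ labels, which maintains the lower bound on $|\cF|$. Given this, the search in $C''$ fails with probability
$$\exp\bigl(-\Omega(w^2|S||S'|n^{d-1})\bigr)=\exp(-\Omega(\log^2n)).$$
A batch takes time $O(n^d)$.

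Choose an integer $a$ with $n^{1/2}/20<2^a\le n^{1/2}/10$. Start a one-node tree at each terminal, and run $a$ batches in each part. In each batch, for every node $u$ present at its start, make the request with $S=\{u\}$ and $S'$ the set of currently unused vertices of the part, and attach the resulting diamond. Each terminal then has a tree with $2^a$ nodes and depth at most $a$.

Next order each group, and run one more batch in each part. For each two consecutive terminals of a group, request a diamond from the nodes of the first one's tree to those of the second one's tree. This joins the trees of each group into one. At most $2^an^{1/2}\le n/10$ diamonds have been chosen, each using at most one further vertex of each part, so the proviso on unused vertices holds.

Finally prune each tree to the smallest subtree containing its terminals, and declare the discarded vertices unused. Consecutive terminals are at distance at most $2a+1$, which gives the stated number of diamonds.
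\end{proof}

\subsubsection{The absorber}
For each $j$, let $G_j$ be a random bipartite graph between $R_0^j$ and a set of $r-y$ abstract \emph{slots}. Each edge is present independently with probability $3r^{-1}\log n$. Then \whp\ there are $O(r\log n)$ edges in all, and no slot is isolated.

For every edge $\alpha$ of every $G_j$, choose a tuple $e_\alpha$ greedily from a new array, among all tuples of unused vertices containing the pivot. These tuples are disjoint, and \qs\ cheap. Form the following groups, for each $j$.
\begin{itemize}
\item For each $p\in R_0^j$: the port $p$, together with the vertices in $V_j$ of the tuples $e_\alpha$ with $\alpha$ incident with $p$.
\item For each slot $\sigma$ of $G_j$ and each $j'\ne j$: the vertices in $V_{j'}$ of the tuples $e_\alpha$ with $\alpha$ incident with $\sigma$.
\end{itemize}
The groups partition the set consisting of the level $0$ ports and the vertices of the $e_\alpha$. This set has size $O(r\log n)=o(n^{1/2})$, so we may apply Lemma~\ref{connect}. The \emph{absorber} $Z$ is the set of all vertices of the resulting trees.

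Each part contains $r+(d-1)(r-y)$ groups, and a diamond tree has exactly one more vertex in its own part than in each other part. Hence $Z$ meets all parts equally.

\begin{lemma}\label{absorb}
Let $Y=\bigcup_jY^j$, where $Y^j\subseteq R_0^j$, $|Y^j|=y$, and each $G_j-Y^j$ has a perfect matching. Then $Z\setminus Y$ can be partitioned into $\tO(n^{1/2})$ cheap tuples.
\end{lemma}
\begin{proof}
Take the tuples $e_\alpha$ for $\alpha$ in the perfect matchings. Together with $Y$, they contain exactly one terminal from each group and no other vertex. Apply Observation~\ref{tree} to every tree.
\end{proof}

\subsection{Main Phase}\label{main}
Remove $Z$ and the vertices of the default tuples. All parts retain the same number $N\ge n/2$ of vertices. On these vertices run rounds $N,\dots,z+1$ of \SAP, with a new array. By \eqref{inc} and \eqref{cost}, the resulting partial assignment has expected cost at most
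$$\sum_{x>z}\frac{2+2\log n}{Nx^{d-2}}=O\Bigl(\frac{\log n}{nz^{d-3}}\Bigr)=\tO(n^{-(d-1)/2}).$$
By Markov's inequality the same bound holds \whp, with one more factor of $\log n$. Exactly $z$ of the $N$ vertices in each part are left uncovered. We call them \emph{leftovers}.

\subsection{Final Phase}\label{final}
Add all default tuples to the partial assignment, and take $t$ new arrays. Process the leftovers one at a time, in order of their parts. A leftover $\xi$ is given up to $t$ attempts, and attempt $i$ is as follows.
\begin{enumerate}
\item In the $i$th array, find the cheapest tuple consisting of $\xi$ and $d-1$ ports of level $k$.
\item List these ports and all further ports that their release would involve, exposing them one at a time from level $k$ downwards. Abandon the attempt as soon as a port appears that has been listed before, in this or any earlier attempt for any leftover.
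\item If the attempt is not abandoned, add the tuple from Step 1, carry out the releases, and move to the next leftover.
\end{enumerate}

\begin{lemma}\label{succeed}
All leftovers are covered \whp. In that case the set $Y$ of released level $0$ ports has exactly $y$ vertices in each part, and \whp\ it satisfies the hypothesis of Lemma~\ref{absorb}.
\end{lemma}
\begin{proof}
An attempt lists at most $(d-1)\sum_{l=0}^k(d-1)^{2l}\le m$ ports, so at most $dztm$ ports are ever listed.

Given everything exposed so far, each port listed is uniform in its set $R_l^j$. At level $k$ this follows from Observation~\ref{greedy}, since different attempts read different entries. At a lower level, the port is a coordinate of some $e(v)$, where $v$ lies in the default tuple of a port that has just been listed for the first time in this attempt. That coordinate has not been exposed before.

Since $|R_l^j|\ge r$, an attempt is abandoned with conditional probability at most $m\cdot dztm/r\le1/2$. The probability that some leftover exhausts its attempts is therefore at most $dz2^{-t}=o(1)$.

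Suppose that none does. Then all released ports are distinct, and $(d-1)z$ ports of level $k$ are released in each part. If $c$ ports of level $l+1$ are released in each part, then $e(v)$ is added for $(d-1)c$ vertices $v$ of each part, and so $(d-1)^2c$ ports of level $l$ are released in each part. This gives $(d-1)^{2k+1}z=y$ ports of level $0$ in each part.

The set $Y$ is determined by the ports and default tuples, the coordinates of the $e(v)$, and the level $k$ ports drawn in the attempts. The last of these are independent and uniform whatever the leftovers are, so we may regard them as sampled before the graphs $G_j$. Thus $Y$ is independent of these graphs. Given $Y$, each $G_j-Y^j$ is a binomial random bipartite graph with $r-y$ vertices on each side and edge probability $3r^{-1}\log n\ge2\log(r-y)/(r-y)$. By the theorem of Erd\H os and R\'enyi \cite{ER}, a binomial random bipartite graph with $s\to\infty$ vertices on each side and edge probability at least $2s^{-1}\log s$ has a perfect matching \whp.
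\end{proof}

Find these perfect matchings, and add the tuples given by Lemma~\ref{absorb}. We check that every vertex is now covered exactly once.
\begin{itemize}
\item A vertex of the Main Phase is covered by \SAP\ or, if it is a leftover, by its successful attempt.
\item A default tuple whose port was not released is still present.
\item A released port, of any level, is covered by the unique added tuple that caused its release. Each other vertex $v$ of its default tuple, if it has one, is covered by $e(v)$.
\item The set $Z\setminus Y$ is covered by Lemma~\ref{absorb}.
\end{itemize}

It remains to add up the cost. The tuples from Step 1 \qs\ cost $\tO(r_k^{1-d})=\tO(n^{-3(d-1)/4})$ each, and so they are cheap. The Final Phase thus adds $O(zm)+\tO(n^{1/2})=\tO(n^{1/2})$ tuples other than default tuples, all of them cheap. Together with Lemma~\ref{ports} and the Main Phase, this gives total cost $\tO(n^{-(d-1)/2})$ \whp.

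Each of the $O(\log n)$ arrays is generated and processed in expected time $\tO(n^d)$, and the bipartite matchings take time $O(r^3)$. Theorem~\ref{th2} follows.

\end{document}
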